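# Regret-Minimizing Menus: The Complexity of Agency Under Uncertainty

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how to compute contracts for a principal who knows only that the agent's costs lie in an *uncertainty set*, and who wants to minimize worst-case *regret*. Bernasconi, Castiglioni and Marchesi (2024) introduced this problem and gave algorithms that discretize the set. When the set is a ball, their running time is exponential in the number of actions for menus of randomized contracts, and doubly exponential for menus of deterministic contracts.

We prove that *menus of deterministic contracts admit an additive FPTAS*. This holds for finite sets, polytopes, $L_p$-balls and unions of such sets, with any number of actions and outcomes. It also holds when finitely many types differ in their outcome distributions, a model in which the Bayesian problem is inapproximable. For an arbitrary uncertainty set, designing a near-optimal menu reduces to finding a near-worst type for a given menu.

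Randomization makes the problem intractable. When each cost lies in its own interval, neither randomized contracts nor menus of them admit a PTAS unless P = NP. Over polytopes, approximating the optimal regret of randomized menus to inverse-polynomial accuracy is *PSPACE-complete*. This reverses the picture known from Bayesian contract design, where randomized menus are the tractable class.

## 1 Introduction

In a *principal-agent problem* (Grossman and Hart, 1983), an agent takes a costly hidden action, and a principal collects the reward of the resulting random outcome. The principal steers the agent with a *contract*, which attaches a payment to each outcome. If the agent is fully known, an optimal contract can be found by linear programming. The difficulty begins when the agent has private information.

With a prior over finitely many types, the computational picture is well understood. Optimal contracts and optimal *menus* of deterministic contracts are hard to approximate (Guruganesh et al., 2021), whereas menus of *randomized* contracts can be optimized efficiently (Castiglioni et al., 2023).

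Bernasconi et al. (2024) dispense with the prior. Their principal knows a set $\mathcal C$ of possible cost vectors and evaluates a contract or menu $\Gamma$ by its regret
$$\mathcal R(\Gamma):=\sup_{c\in\mathcal C}\{\mathrm{OPT}(c)-U(\Gamma,c)\}.$$
Here $U$ is the principal's utility and $\mathrm{OPT}(c)$ is what an informed principal would earn. They show that the problem is APX-hard for a single deterministic contract. Their algorithms use a cover of $\mathcal C$, which has $(1/\epsilon)^{O(n)}$ points for $n$ actions. For deterministic menus, they also enumerate all assignments of actions to points of the cover. This leaves a basic question open: *can any class of contracts be optimized efficiently when the uncertainty is high-dimensional?*

### 1.1 Our Contributions

Consider uncertainty sets that are finite unions of boxes. Unless P = NP, exactly one of the four classes studied by Bernasconi et al. (2024) admits an approximation scheme on these sets, namely menus of deterministic contracts. All approximations in this paper are additive.

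| Class | Bernasconi et al. (2024) | This paper |
|---|---|---|
| Deterministic contracts | APX-hard for finite sets | |
| Randomized contracts | Polynomial for $O(1)$ types; PTAS for segments | No PTAS for boxes |
| Deterministic menus | Polynomial for $O(1)$ types; PTAS for segments | **FPTAS** for unions of convex sets |
| Randomized menus | Polynomial for finite sets; FPTAS for segments; time $(1/\epsilon)^{O(n)}$ for balls | No PTAS for boxes; **PSPACE-complete** for polytopes |

#### 1.1.1 Part One: Menus of Deterministic Contracts

Our main positive result is the following (see Theorems 3.3 and 3.5).

**Theorem (Informal).** *For any uncertainty set, a deterministic menu whose regret is within $\epsilon$ of the best deterministic menu can be computed with $\widetilde O(n/\epsilon^2)$ calls to an oracle that finds a near-worst type for a given menu. For unions of convex sets, such a menu can be computed in time polynomial in the input size and $1/\epsilon$.*

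The design problem is not convex, but it is monotone. If two menus have regret at most $\rho$, so does their union. We therefore search for the *most generous* menu with regret $\rho$. The algorithm keeps a cap on the expected payment of each action, and every badly served type identifies a cap that can safely be lowered. The dependence on $1/\epsilon$ cannot be made polylogarithmic unless P = NP (Proposition 3.6).

#### 1.1.2 Part Two: The Complexity of Randomization

Randomized menus can be optimized by linear programming over any finite set of types, so one might expect convex sets to be tractable too. They are not (see Theorems 4.1, 5.1 and 5.2).

**Theorem (Informal).** *For boxes, it is NP-hard to find a randomized contract, or a randomized menu, whose regret is within a fixed constant of the optimum of its class. For polytopes, approximating the optimal regret of randomized menus to inverse-polynomial accuracy is PSPACE-complete.*

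Both reductions exploit the fact that the agent acts after seeing which contract was drawn. A single lottery therefore offers exponentially many deviations. We leave open the complexity of a single deterministic contract over one box.

### 1.2 Related Works

**Works on Robust Contracts.** The closest work is Bernasconi et al. (2024), whose model we use. Carroll (2015) and Dütting et al. (2019) identify kinds of uncertainty under which linear contracts are max-min optimal, and Peng and Tang (2024) treat randomization in Carroll's model. Bacchiocchi et al. (2025) compute contracts that are robust to approximate best responses. Dütting et al. (2026) survey the area.

**Works on Bayesian Contracts.** Guruganesh et al. (2021) prove that optimal deterministic menus are APX-hard. Castiglioni et al. (2023) rule out every constant factor, and also an additive FPTAS, already with four outcomes. They and Gan et al. (2022) give efficient algorithms for randomized menus with finitely many types.

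**Related Results in Different Settings.** Minimax regret has been studied in pricing (Bergemann and Schlag, 2008) and persuasion (Babichenko et al., 2022). The linearization of a contract comes from Dütting et al. (2021), and Bernasconi et al. (2024) apply it to cost uncertainty. Our descending caps are in the spirit of ascending auctions (Demange et al., 1986) and of propagation for max-closed constraints (Jeavons and Cooper, 1995). Chatterjee et al. (2025) prove hardness for min/max linear equations, which resemble the systems behind Proposition 3.6. Our PSPACE-hardness proof starts from games against nature (Papadimitriou, 1985), and its chain of incentive constraints is a dual flow in the spirit of Cai et al. (2016).

## 2 Preliminaries

### 2.1 Principal-Agent Problems Under Uncertainty

There are $n$ actions and $m$ outcomes, with rewards $r\in[0,1]^m$. Action $a$ has outcome distribution $F_a$, a row of the matrix $F$, and expected reward $R_a:=F_a r$. A *type* is a cost vector $c\in\mathcal C\subseteq[0,1]^n$. Some action has cost zero for all types.

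A contract is a vector $p\in\mathbb R^m_+$. Under $p$, action $a$ gives $F_ap-c_a$ to the agent and $R_a-F_ap$ to the principal. A randomized contract, or *lottery*, is a finitely supported distribution over contracts. A menu is a finite nonempty set of contracts or lotteries. We write $\mathcal P,\mathcal P^{R},\mathcal M,\mathcal M^{R}$ for contracts, lotteries, menus of contracts and menus of lotteries. We view all four as subclasses of $\mathcal M^R$.

The agent selects an entry of the menu $\Gamma$, sees the drawn contract, and then acts. Thus a *response* consists of an entry and an action for each contract in its support. The agent uses a utility-maximizing response and breaks ties in favor of the principal. We write $u(\Gamma,c)$ and $U(\Gamma,c)$ for the resulting utilities of the agent and the principal. Note that $u\ge0$, that $u+U\le1$, and that $u(\Gamma,\cdot)$ is $1$-Lipschitz in the sup norm.

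The benchmark $\mathrm{OPT}(c):=\max_pU(p,c)\in[0,1]$ is computable with $n$ linear programs. The optimal regret of a class $\mathcal X$ is $\mathcal R^\star(\mathcal X):=\inf_{\Gamma\in\mathcal X}\mathcal R(\Gamma)$.

In our algorithmic results for deterministic menus we also allow $c_a=+\infty$, meaning that $a$ is unavailable. We then require only that each type has a zero-cost action and that each action is available to some type. Pooling the action sets shows that this covers finitely many types with *arbitrary* outcome distributions. Our hardness results do not use this extension.

### 2.2 Linearization and Smoothed Utility

Fix $\beta\in(0,1)$. The *linearization* $\ell\Gamma$ replaces each contract $p$ in $\Gamma$ by $p+\beta(r-p)$. We define the principal's *smoothed utility* as
$$S(\Gamma,c):=\frac{u(\ell\Gamma,c)-u(\Gamma,c)}{\beta}.$$
Unlike $U$, this function is Lipschitz in $c$, with constant $2/\beta$.

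**Lemma 2.1.** *For every $\Gamma\in\mathcal M^R$ and every type $c$, we have $U(\Gamma,c)\le S(\Gamma,c)\le U(\ell\Gamma,c)+\beta$.*

## 3 An FPTAS for Menus of Deterministic Contracts

### 3.1 Auditing a Menu Is Enough

In this subsection $\mathcal C$ is arbitrary. We access it only through the following notion.

**Definition 3.1 (Audit).** An *audit* of $\Pi\in\mathcal M$ is a type $\hat c\in\mathcal C$ with
$$\mathrm{OPT}(\hat c)-S(\Pi,\hat c)\ge\mathcal R(\ell\Pi)-3\beta.$$

By Lemma 2.1, any type whose regret under $\ell\Pi$ is within $2\beta$ of the worst case is an audit.

> **Algorithm 1 (Descending Caps).** The input is a target regret $\rho\in[0,1]$.
>
> Set $Q_a\leftarrow3$ for every action $a$. While $Q\ge0$, repeat the following steps.
>
> 1. For each $a$, compute $p^a\in\arg\max\{F_ap: p\ge0,\ Fp\le Q\}$. Let $\Pi$ be the menu of these contracts.
> 2. Obtain an audit $\hat c$ of $\Pi$.
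> 3. If $\mathrm{OPT}(\hat c)-S(\Pi,\hat c)\le\rho+\beta$, return $\ell\Pi$.
> 4. Let $b$ be the action that $\hat c$ plays under $\Pi$, and set $Q_b\leftarrow Q_b-\beta^2$.
>
> If some cap becomes negative, report failure.

Let $P_a(\Pi):=\max_{p\in\Pi}F_ap$. Step 1 builds a menu that maximizes all the $P_a$ simultaneously, subject to the caps. The key fact is that Step 4 never excludes a good menu.

**Lemma 3.2.** *If $\Pi^\star\in\mathcal M$ has regret at most $\rho$, then $P(\Pi^\star)\le Q$ throughout Algorithm 1.*

Intuitively, type $\hat c$ prefers $b$ to every action that serves the principal well, even though those actions are already paid as much as the caps allow. The only remedy is to pay less for $b$. A binary search over $\rho$ now gives our general result.

**Theorem 3.3.** *Let $\epsilon\in(0,1)$ and $\beta:=1/\lceil5/\epsilon\rceil$. For any uncertainty set, $O(n\epsilon^{-2}\log(2/\epsilon))$ audits and polynomial additional time suffice to compute a menu of at most $n$ deterministic contracts with regret at most $\mathcal R^\star(\mathcal M)+\epsilon$.*

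### 3.2 When Can a Menu Be Audited Efficiently?

Consider a convex set of types that share the same available actions. We call it *tractable* if every efficiently computable concave Lipschitz function can be maximized over it within error $\eta$, in time polynomial in the input size, the Lipschitz constant and $1/\eta$. By the ellipsoid method (Grötschel et al., 1988), the tractable sets include points, polytopes, $L_p$-balls intersected with the cube, and convex bodies with a separation oracle and a known inscribed ball.

**Lemma 3.4.** *If $\mathcal C$ is given as a finite union of tractable convex sets, an audit can be computed in time polynomial in the input size and $1/\beta$.*

The reason is that, once the benchmark is also smoothed, the regret of a deterministic menu is a maximum of $n^2$ concave functions of the type. Theorem 3.3 and Lemma 3.4 together give our main positive result.

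**Theorem 3.5.** *If $\mathcal C$ is given as a finite union of tractable convex sets, a deterministic menu with regret at most $\mathcal R^\star(\mathcal M)+\epsilon$ can be computed in time polynomial in the input size and $1/\epsilon$.*

The proofs remain valid when the benchmark is replaced by the constant $1$. Hence there is also an FPTAS for the max-min utility $\sup_{\Pi\in\mathcal M}\inf_{c\in\mathcal C}U(\Pi,c)$.

### 3.3 Can One Do Better Than an FPTAS?

**Proposition 3.6.** *Unless P = NP, the guarantee of Theorem 3.5 cannot be achieved in time polynomial in the input size and $\log(1/\epsilon)$, even for finite $\mathcal C$.*

## 4 Randomization Is Hard Under Interval Uncertainty

A *box* is a product of closed intervals, some of which may be single points.

**Theorem 4.1.** *There is a constant $\epsilon_0>0$ such that, for $\mathcal X\in\{\mathcal P^R,\mathcal M^R\}$, both of the following tasks are NP-hard when $\mathcal C$ is a box:*

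1. *estimating $\mathcal R^\star(\mathcal X)$ within $\epsilon_0$;*
2. *finding $\Gamma\in\mathcal X$ with $\mathcal R(\Gamma)\le\mathcal R^\star(\mathcal X)+\epsilon_0$.*

In the reduction, the principal can offer either a safe contract or a lottery over the edges of a graph. A type that finds some vertices cheap deviates on every edge that they cover. A box does not limit the number of cheap vertices, but the benchmark does, because it drops when too many are cheap. The lottery therefore beats the safe contract only if the graph has no small vertex cover.

## 5 Menus of Randomized Contracts Are PSPACE-Complete

In this section $\mathcal C$ is a polytope given by linear inequalities.

**Theorem 5.1.** *It is PSPACE-hard to distinguish $\mathcal R^\star(\mathcal M^R)=0$ from $\mathcal R^\star(\mathcal M^R)\ge1/(4n^2)$.*

Here a lottery stores a position of a game, and a deviation by the agent is a move. To avoid regret, the principal must attract the deviating types with another lottery, which stores the next position. That lottery invites new deviations in turn.

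The matching upper bound eliminates unusable lotteries in rounds. There are exponentially many lotteries, but averaging over the rounds shows that $O(1/\epsilon^2)$ rounds suffice.

**Theorem 5.2.** *Given $\rho\in[0,1]$ and $1/\epsilon$ in unary, one can distinguish $\mathcal R^\star(\mathcal M^R)\le\rho$ from $\mathcal R^\star(\mathcal M^R)\ge\rho+\epsilon$ in polynomial space.*

# Appendix

## A Proofs Omitted From Section 2

**Proof of Lemma 2.1.** Responses to $\Gamma$ and to $\ell\Gamma$ correspond one to one. If a response gives utilities $(x,y)$ to the agent and the principal under $\Gamma$, it gives $(x+\beta y,(1-\beta)y)$ under $\ell\Gamma$.

The response used under $\Gamma$ shows that $u(\ell\Gamma,c)\ge u(\Gamma,c)+\beta U(\Gamma,c)$, which is the first inequality. For the response used under $\ell\Gamma$, we have $u(\ell\Gamma,c)=x+\beta y\le u(\Gamma,c)+\beta y$. Since $y\le1$, this gives $S(\Gamma,c)\le y\le U(\ell\Gamma,c)+\beta$. ∎

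## B Proofs Omitted From Section 3

**Proof of Lemma 3.2.** Write $P^\star:=P(\Pi^\star)$. Every type satisfies $U(\Pi^\star,c)\ge-1$, and hence $u(\Pi^\star,c)\le2$. For a type to which $a$ is available, we get $P^\star_a\le u(\Pi^\star,c)+c_a\le3$. So the claim holds initially.

Suppose that $P^\star\le Q$ at the start of an iteration, and write $P:=P(\Pi)$. Every contract of $\Pi^\star$ is feasible in Step 1, so $P^\star\le P\le Q$. The quantity
$$u(\ell\Pi,c)=\max_a\{(1-\beta)P_a+\beta R_a-c_a\}$$
is monotone in $P$. Therefore $u(\ell\Pi^\star,\hat c)\le u(\ell\Pi,\hat c)$. If Step 4 is reached, then
$$
\begin{aligned}
P^\star_b-\hat c_b\le u(\Pi^\star,\hat c)&\le u(\ell\Pi^\star,\hat c)-\beta(\mathrm{OPT}(\hat c)-\rho)\\
&\le u(\ell\Pi,\hat c)-\beta(\mathrm{OPT}(\hat c)-\rho)\\
&=u(\Pi,\hat c)-\beta(\mathrm{OPT}(\hat c)-S(\Pi,\hat c)-\rho)\\
&<P_b-\hat c_b-\beta^2 .
\end{aligned}
$$
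The second inequality uses Lemma 2.1 and $\mathcal R(\Pi^\star)\le\rho$. The last one holds because the test in Step 3 failed and $u(\Pi,\hat c)=P_b-\hat c_b$. Thus $P^\star_b<Q_b-\beta^2$, and the claim survives the update. ∎

**Proof of Theorem 3.3.** Algorithm 1 stops within $3n/\beta^2+1$ iterations. Each iteration uses one audit and solves $O(n)$ linear programs, and the caps are always multiples of $\beta^2$. By Definition 3.1, a returned menu has regret at most $\rho+4\beta$.

By Lemma 3.2, failure implies that no deterministic menu has regret at most $\rho$. In particular, the run with $\rho=1$ succeeds, since the zero contract has regret at most $1$. Binary search over $\{0,\beta,\dots,1\}$ finds a successful $\rho$ such that either $\rho=0$ or the run with $\rho-\beta$ fails. In both cases $\mathcal R^\star(\mathcal M)\ge\rho-\beta$. The returned menu therefore has regret at most $\mathcal R^\star(\mathcal M)+5\beta$. ∎

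**Proof of Lemma 3.4.** Let $H(c):=\sup_{p\ge0}S(p,c)$. Lemma 2.1 gives $\mathrm{OPT}\le H\le\mathrm{OPT}+\beta$. Fix one of the convex sets, and let $a,b$ range over its available actions. Expanding the definition of $S$ gives $H=\max_aH_a$, where
$$H_a(c):=\max_{p\ge0}\Big\{R_a-F_ap+\tfrac1\beta\big(F_ap-c_a-\max_b(F_bp-c_b)\big)\Big\}.$$
The objective is at most $1$, jointly concave in $(p,c)$, and $(2/\beta)$-Lipschitz in $c$. So $H_a$ is concave, $(2/\beta)$-Lipschitz, and computable by linear programming. Moreover,
$$H(c)-S(\Pi,c)=\max_{a,b}\Big\{H_a(c)+\tfrac1\beta\big(P_b(\Pi)-c_b-u(\ell\Pi,c)\big)\Big\}.$$
Since $u(\ell\Pi,\cdot)$ is convex, each term is concave and $(4/\beta)$-Lipschitz.

Maximize each term over each convex set within error $\beta$, and let $\hat c$ be the best point found. Then
$$\mathrm{OPT}(\hat c)-S(\Pi,\hat c)\ge\sup_{c\in\mathcal C}\{H(c)-S(\Pi,c)\}-2\beta\ge\mathcal R(\ell\Pi)-3\beta,$$
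where the last step uses $H\ge\mathrm{OPT}$ and Lemma 2.1. ∎

**Proof of Proposition 3.6.** We reduce from 3SAT. Let $\varphi$ have variables $x_1,\dots,x_N$.

*Part I: A system of inequalities.* Put $\alpha_j:=2^{-j-2}$. For real $t$, define $s_0:=t-\frac14$, $b_j:=s_{j-1}-\alpha_j$ and $s_j:=|b_j|$. Give the literal $x_j$ the score $b_j$, and give its negation the score $-b_j$. Let
$$\Phi(t):=\tfrac{\alpha_N}{2}-\min_{\text{clauses}}\ \max_{\text{literals in the clause}}\text{score}.$$

If $\varphi$ is unsatisfiable, then $\Phi(t)\ge\alpha_N/2$ for all $t$, since otherwise the signs of the $b_j$ would satisfy $\varphi$.

If $\varphi$ has a satisfying assignment, set $s_N:=\alpha_N/2$ and $s_{j-1}:=\alpha_j\pm s_j$, with the plus sign exactly when $x_j$ is true. By induction, $\alpha_N/2\le s_j\le\alpha_j-\alpha_N/2$. Hence $t^\star:=s_0+\frac14$ lies in $[\frac14,\frac12]$ and satisfies $\Phi(t^\star)\le0$.

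Write $\Phi$ as a circuit with $D$ gates, where $D$ is polynomial in the size of $\varphi$. It has the input $s_0$, and each other gate adds a constant, negates, or takes a maximum. At $t^\star$, all gates have values in $[-\frac14,\frac14]$. Introduce a variable $t$, two variables $f^+,f^-$ for each gate $f$, and the following constraints:

- for the input, $s_0^+\ge2t-\frac14$ and $s_0^-\ge\frac14$;
- for $f=h+e$ with $e$ constant, $f^\pm\ge h^\pm\pm e$;
- for $f=-h$, $f^\pm\ge h^\mp$;
- for $f=\max(h_1,h_2)$, $f^+\ge h_1^+$, $f^+\ge h_2^+$ and $f^-\ge\min(h_1^-,h_2^-)$;
- for the output, $t\ge\Phi^+$.

If $\varphi$ is satisfiable, then $t=t^\star$ and $f^\pm=t^\star\pm f(t^\star)$ is a solution with values in $[0,1]$. Conversely, suppose that a real vector satisfies every constraint up to an error $\xi\ge0$. Induction over the gates gives $f^\pm\ge t\pm f(t)-D\xi$. The last constraint then gives $\Phi(t)\le(D+1)\xi$.

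After renaming the variables, every constraint has the form $d_i\ge\min_k(\mu_kd_{j_k}+e_k)$, with $\mu_k\in\{0,1,2\}$ and $|e_k|\le1$.

*Part II: The instance.* There is an outcome $\omega_i$ for each variable and a further outcome $\omega_+$, all with reward $1$. A last outcome $\omega_-$ has reward $0$. A null action yields $\omega_-$ and is free for all types. An action $a_+$ yields $\omega_+$ and is free for one special type. Each constraint contributes one type and the following actions:

- a *bad* action, free for that type, which yields $\omega_i$ or $\omega_-$ with equal probability;
- for each $k$, a *good* action, costing that type $(1+e_k)/16$, which yields $\omega_{j_k}$ with probability $\mu_k/2$ and $\omega_+$ otherwise.

All unspecified costs are $1$. Whenever an action of cost $1$ is played, the principal gets at most $0$.

Suppose that $d$ is a solution with values in $[0,1]$. Pay $(1-d_i)/8$ on $\omega_i$, pay $1/8$ on $\omega_+$, and pay nothing on $\omega_-$. A constraint type gets $(1-d_i)/16\ge0$ from its bad action and $(1-\mu_kd_{j_k}-e_k)/16$ from its $k$-th good action. So a good action is a best response. The special type plays $a_+$. The principal always gets at least $7/8$, and the regret is at most $1/8$.

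Conversely, let $\Pi$ have regret at most $1/8+\eta$, where $0\le\eta<1/8$. Define $d_i$ by $\max_{p\in\Pi}p_{\omega_i}=(1-d_i)/8$. The special type has benchmark $1$, so it plays $a_+$, and every contract in $\Pi$ pays at most $1/8+\eta$ on $\omega_+$.

A constraint type has benchmark at least $3/4$, as the contract $r/4$ shows. The principal thus gets more than $1/2$ from this type, which must therefore play one of its good actions. That action gives it at most $(1-\mu_kd_{j_k}-e_k)/16+\eta$, while its bad action can give it at least $(1-d_i)/16$. So $d$ satisfies every constraint up to an error $16\eta$. If $\varphi$ is unsatisfiable, Part I forces $\eta\ge\alpha_N/(32(D+1))$.

The regret of a menu over a finite set is computable in polynomial time. An algorithm with accuracy $\epsilon=\alpha_N/(64(D+1))$ therefore decides 3SAT. ∎

## C Proofs Omitted From Section 4

**Proof of Theorem 4.1.** We use the following fact (Arora et al., 1998; Alimonti and Kann, 2000). There is a rational constant $g\in(0,\frac12]$ such that, given a cubic graph with edge set $E$ and an integer $k$, it is NP-hard to distinguish two cases:

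- *Small cover:* some vertex cover has at most $k$ vertices.
- *No small cover:* every vertex cover has at least $(1+4g)k$ vertices.

We may assume that $k\ge|E|/3$, since otherwise the first case is impossible. In the second case, any set of fewer than $(1+g)k$ vertices leaves at least $3gk\ge g|E|$ edges uncovered. The graph has at most $2k$ vertices, and we add isolated vertices until it has exactly $2k$.

*Part I: Construction.* Let
$$\zeta:=1-g/2,\qquad \epsilon:=g^2/20,\qquad L:=\lceil16/\epsilon\rceil,\qquad \delta:=L^{-3}.$$
An outcome $\omega_+$ has reward $1$, and all other outcomes have reward $0$. These are $\omega_-$ and the *signals* $s_0$, $s_e$ for each edge $e$, and $s_i$ for each vertex $i$. The actions are as follows.

| Action | Cost $/\delta$ | Value | Signal weights |
|---|---|---|---|
| $a_0$ | $0$ | $-L$ | $1$ on $s_0$ |
| $a_{\rm safe}$ | $\zeta$ | $\zeta$ | $2$ on $s_0$ |
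| $a_e$, for each edge $e$ | $1$ | $1$ | $1$ on $s_e$ |
| $a_i$, for each vertex $i$ | $c_i\in[0,L^2]$ | $0$ | $1$ on $s_i$ and on each $s_e$ with $i\in e$ |
| $a_*$ | $L$ | $L+1$ | $1/(kL)$ on every $s_i$ |

An action yields each signal with probability $\delta$ times its weight. It yields $\omega_+$ with probability $\frac12+\delta\cdot\text{value}$, and $\omega_-$ otherwise. Only the costs $c_i$ are uncertain, so $\mathcal C$ is a box.

From now on, we subtract the constant $\frac12$ from the principal's utility and measure all utilities in units of $\delta$. The *welfare* of an action is its value minus its cost. It equals $-L,0,0,-c_i,1$ in the five rows, and $u+U$ is the expected welfare.

The expected payment for $a$ is the weighted sum of the signal payments, plus the term
$$\pi_a:=(F_{a,\omega_+}p_{\omega_+}+F_{a,\omega_-}p_{\omega_-})/\delta.$$
All probabilities $F_{a,\omega_\pm}$ are within $(L+5)\delta$ of $\frac12$. Hence $\pi_a\ge(1-1/L)\pi_{a'}$ for all $a,a'$.

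Let $c^\bot$ be the type with all $c_i=0$, and let $c^\top$ be the type with all $c_i=L^2$. Let $\bar c$ and $\bar p$ be the averages of $c_i$ and $p_{s_i}$ over the vertices. Fix $p$ and $c$, and write $u:=u(p,c)$. Since $u\ge\pi_{a_0}+p_{s_0}$, we obtain three facts.

**(F1)** If $c$ plays $a_{\rm safe}$, then $u+\zeta=\pi_{a_{\rm safe}}+2p_{s_0}\le2u$. So $a_{\rm safe}$ gives every type at least $\zeta$ under $p$.

**(F2)** If $c$ plays $a_e$, then $\pi_{a_e}+p_{s_e}\ge1$. So a type with zero cost at an endpoint of $e$ can get at least $1-1/L$ under $p$.

**(F3)** If $c$ plays $a_*$, then $u+L=\pi_{a_*}+2\bar p/L\le2u+2\bar p/L$. Since $p_{s_i}\le u+c_i$ and $p_{s_i}\le u(p,c^\bot)$, this gives both
$$L\le2u+2\bar c/L\qquad\text{and}\qquad L\le u(p,c)+u(p,c^\bot).$$

*Part II: The benchmark and two upper bounds.* We always have $\mathrm{OPT}(c)\le1$. The zero contract shows that $\mathrm{OPT}(c^\bot)\ge0$.

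If $\bar c\ge L^2/2$, then $\mathrm{OPT}(c)=1$. Indeed, pay $c_iL^2/(2\bar c)$ on each $s_i$ and nothing else. Then $a_*$ gives the agent $0$, and no action gives more.

Call a vertex *cheap* if $c_i<1$. If at least $(1+g)k$ vertices are cheap, then $\bar c\le1+(1-g)L^2/2$. By (F3), inducing $a_*$ then requires $2u\ge gL-2/L\ge2$. All other actions have non-positive welfare, so $\mathrm{OPT}(c)\le0$.

The contract that pays only $\zeta$ on $s_0$ gives the principal $-\zeta$ against every type. Hence
$$\mathcal R^\star(\mathcal X)\le1+\zeta.\tag{1}$$

Now consider the lottery that draws a uniform edge $e$ and pays only $1$ on $s_e$. The principal gets $-1$ if $e$ has a cheap endpoint, and at least $0$ otherwise. Suppose that there is no small cover. A type with fewer than $(1+g)k$ cheap vertices causes regret at most $1+(1-g)$, and any other type causes regret at most $1$. Thus
$$\mathcal R^\star(\mathcal X)\le2-g\quad\text{if there is no small cover.}\tag{2}$$

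*Part III: Bounds for an arbitrary menu.* Let $\Gamma\in\mathcal M^R$ have regret at most $2$. Every type with a non-negative benchmark has $U\ge-2$, and hence $u\le3$. This includes $c^\bot$. Average the second inequality of (F3) over the lottery that such a type selects. It follows that the type plays $a_*$ with probability at most $6/L$, so its expected welfare is at most $6/L$.

The expected welfare of $c^\top$ is at least $-2$. So it plays $a_0$ or a vertex action with probability at most $3/L$. Let $x$ be the probability that it plays an edge action. It then plays $a_{\rm safe}$ with probability at least $1-x-9/L$, and (F1) gives
$$U(\Gamma,c^\top)\le6/L-\zeta(1-x-9/L)\le-\zeta+x+\epsilon.\tag{3}$$

Suppose that there is a small cover. Let $c'$ have cost $0$ on the cover and $L^2$ on the other vertices, so that $\mathrm{OPT}(c')=1$. This type can select the lottery of $c^\top$. By (F1) and (F2),
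$$u(\Gamma,c')\ge(1-1/L)x+\zeta(1-x-9/L)\ge\zeta+gx/2-10/L.$$
Since $U(\Gamma,c')\le6/L-u(\Gamma,c')$, we obtain
$$\mathcal R(\Gamma)\ge1+\zeta+gx/2-\epsilon\quad\text{if there is a small cover.}\tag{4}$$

*Part IV: Conclusion.* By (2) and (4), the optimal regrets in the two cases differ by at least $g/2-\epsilon>2\epsilon$. This proves the first claim.

For the second claim, let $\Gamma\in\mathcal X$ be within $\epsilon$ of optimal. By (1), its regret is at most $1+\zeta+\epsilon\le2$. If there is a small cover, (4) gives $x\le g/5$, and (3) then gives $U(\Gamma,c^\top)\le-\zeta+g/4$. If there is none, (2) and $\mathrm{OPT}(c^\top)=1$ give
$$U(\Gamma,c^\top)\ge-\zeta+g/2-\epsilon>-\zeta+g/4.$$
Evaluating $\Gamma$ at the single type $c^\top$ therefore distinguishes the two cases. In the original units, both claims hold with $\epsilon_0:=\delta\epsilon$. ∎

## D Proofs Omitted From Section 5

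**Proof of Theorem 5.1.** We reduce from stochastic satisfiability. The variables $1,\dots,N$ of a 3CNF formula $\varphi$ are set in order, and each is either *chosen* or *random*. For a full assignment $h$, let $\mathrm{val}(h)$ be $1$ if $h$ satisfies $\varphi$, and $0$ otherwise. For a shorter prefix $h$, let $\mathrm{val}(h)$ be the maximum of $\mathrm{val}(h0)$ and $\mathrm{val}(h1)$ if the next variable is chosen, and their average if it is random.

It is PSPACE-hard to distinguish $\mathrm{val}(\emptyset)=1$ from $\mathrm{val}(\emptyset)\le\frac12$. This follows from the public-coin, perfectly complete interactive proofs for PSPACE (Shamir, 1992), by encoding the verifier's computation with additional chosen variables; see also Condon et al. (1997).

We may assume that variable $1$ is chosen and that each clause has three distinct variables. Put $\theta_t:=1$ if $t$ is random and $\theta_t:=0$ otherwise, with $\theta_{N+1}:=0$. Let $M:=N+2$ and $\lambda:=1/40$.

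*Part I: Construction.* Let $Z$ be a set of *tasks*. It consists of control tasks $z_0,\dots,z_N$, memory tasks $\mu_{t,b}$ for $1\le t\le N$ and $b\in\{0,1\}$, and a filler $f$. Let $Y$ be a set of *shortcuts*. Task $z_0$ has the shortcut $y_0$, and each $z_t$ with $t\ge1$ has the shortcuts $y_{t,0}$ and $y_{t,1}$.

For $v\in\mathbb R^{Z\cup Y}$ and $z\in Z$, let $\bar v(z)$ be the maximum of $v$ over $z$ and its shortcuts. All dot products below are taken over $Z$.

Let $V$ be the set of $v\in[-3,1]^{Z\cup Y}$ that satisfy the following conditions.

- **(V1)** We have $v(f)=0$ and $v(\mu_{t,b})=-|q_t-b|$ for some $q\in[0,1]^N$. In each clause, the values of the literals ($q_t$ or $1-q_t$) sum to at least $1$.
- **(V2)** We have $v(y_0)\le(v(z_1)-\frac12)/M$.
- **(V3)** We have $v(y_{t,b})\le v(z_{t+1})-2|q_t-b|-\theta_{t+1}|q_{t+1}-\frac12|$ for all $t,b$, where $v(z_{N+1})$ stands for $1$.

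Since $q_t=-v(\mu_{t,0})$, the set $V$ is a polytope with polynomially many inequalities. It is nonempty, as $q\equiv\frac12$ shows.

Let $w^\circ$ equal $5$ at $z_0$ and $-1$ elsewhere, and define
$$W:=\{(1-s)(v+4\cdot\mathbf 1)+sw^\circ: v\in V,\ s\in[0,1]\}\subseteq[-1,5]^{Z\cup Y}.$$
The coordinate $w(f)=4-5s$ determines $s$. So we obtain inequalities for $W$ by homogenizing those for $V$.

There is an outcome $\omega_z$ with reward $1$ for each task $z$, and an outcome $\omega_0$ with reward $0$. Types are indexed by $w\in W$, and the actions are as follows.

| Action | Outcome | Cost |
|---|---|---|
| null | $\omega_0$ | $0$ |
| task $z$ | $\omega_z$ | $\frac14-\lambda w(z)$ |
| twin of task $z$ | $\omega_z$ or $\omega_0$, equally likely | $\frac18-\lambda w(z)$ |
| shortcut $y$ of task $z$ | $\omega_z$ or $\omega_0$, equally likely | $\frac18-\lambda w(y)$ |

All costs lie in $[0,1]$, the cost vectors form an explicit polytope, and $n=8N+6$.

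If task $z$ is played, comparing it with its twin gives $p_{\omega_z}\ge\frac14$. Every action that is not a task has expected reward at most $\frac12$. Hence $\mathrm{OPT}\le\frac34$.

Let $p^z$ pay $\frac14$ on $\omega_z$ and nothing else. Then $u(p^z,w)=\lambda\max\{0,\bar w(z)\}$. Playing $z$ under $p^z$ gives $\lambda w(z)$ to the agent and $\frac34$ to the principal.

*Part II: If $\mathrm{val}(\emptyset)\le\frac12$, some menu has zero regret.* Let $h\in\{0,1\}^{t-1}$ with $1\le t\le N$. Define the affine function
$$A_h(\sigma):=\begin{cases}(1-\sigma)\,\mathrm{val}(h0)+\sigma\,\mathrm{val}(h1)&\text{if $t$ is random,}\\ \mathrm{val}(h)&\text{if $t$ is chosen.}\end{cases}$$
For $\sigma\in[0,1]$ and $b\in\{0,1\}$, it satisfies
$$\mathrm{val}(hb)-|\sigma-b|\le A_h(\sigma)\le\mathrm{val}(h)+\theta_t|\sigma-\tfrac12|.\tag{5}$$

Define a distribution $x^h$ on $Z$ as follows. It puts mass $1/M$ on $z_t$ and on each $\mu_{i,h_i}$ with $i<t$. It puts mass $A_h(1-b)/M$ on $\mu_{t,b}$ for $b\in\{0,1\}$, and the remaining mass on $f$. By (V1),
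$$M\,v\cdot x^h=v(z_t)-\sum_{i<t}|q_i-h_i|-A_h(q_t).$$
Let $X$ consist of all the $x^h$ and the point masses on $z_0$ and $f$. We claim that every real vector $v$ satisfying (V1)–(V3) has
$$\max_{x\in X}\bar v\cdot x=\max_{x\in X}v\cdot x.\tag{6}$$

The support of each $x\in X$ contains at most one task with shortcuts. It therefore suffices to bound the value obtained when that task is replaced by one of its shortcuts.

For the point mass on $z_0$, condition (V2) and $A_\emptyset\equiv\mathrm{val}(\emptyset)\le\frac12$ give $v(y_0)\le v\cdot x^\emptyset$.

For $x^h$ and the shortcut $y_{t,b}$, put $h':=hb$. By (V3) and the left inequality of (5), $M$ times the resulting value is at most
$$v(z_{t+1})-\sum_{i\le t}|q_i-h'_i|-\mathrm{val}(h')-\theta_{t+1}|q_{t+1}-\tfrac12|.$$
If $t<N$, this is at most $M\,v\cdot x^{h'}$ by the right inequality of (5). If $t=N$, it equals $1-\|q-h'\|_1-\mathrm{val}(h')$. Either $\mathrm{val}(h')=1$, or $h'$ violates a clause and (V1) gives $\|q-h'\|_1\ge1$. In both cases the value is at most $0=v(f)$. This proves (6).

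For each $x\in X$, offer the lottery that draws $p^z$ with probability $x_z$. Consider a type $w=(1-s)(v+4\cdot\mathbf 1)+sw^\circ$.

- If $s\ge\frac12$, then $w(z_0)\ge3$ and all other coordinates are at most $2$. Selecting $p^{z_0}$ and playing $z_0$ is a best response.
- If $s\le\frac12$, then $w\ge0$, so lottery $x$ is worth $\lambda\,\bar w\cdot x$ to the agent. Moreover, $w=(1-s)v'+(4-5s)\mathbf 1$, where $v'$ differs from $v$ only at $z_0$. Conditions (V1)–(V3) do not involve that coordinate, so (6) holds for $v'$, and hence for $w$. Selecting a maximizer of $w\cdot x$ and always playing the drawn task is a best response.

In both cases the principal gets $\frac34$, so the regret is zero.

*Part III: If $\mathrm{val}(\emptyset)=1$, every menu has regret at least $1/(4n^2)$.* Let $\Gamma$ have regret $\epsilon$, and write $u(w):=u(\Gamma,w)$. We use only the types $w^\circ$ and $v+4\cdot\mathbf 1$ with $v\in V$. Their benchmark is $\frac34$, as the contracts $p^{z_0}$ and $p^f$ show, respectively. Let $x_z(w)$ be the probability that type $w$ plays task $z$.

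For a drawn contract $p$, let $\Lambda:=\frac34-U(p,w)\ge0$. Its expectation is at most $\epsilon$. If task $z$ is played, the agent gets exactly $\Lambda+\lambda w(z)$. If another action is played, with expected payment $P$, then $\Lambda\ge\frac14+P$ and the agent gets at most $P\le\Lambda$. Hence
$$u(w)\le\lambda\,w\cdot x(w)+\epsilon.\tag{7}$$
Any type $w'$ can select the lottery of $w$. Whenever $w$ plays $z$, the drawn contract pays at least $\frac14$ on $\omega_z$, so $w'$ can get $\lambda\bar w'(z)$. Under the other contracts, $w'$ gets at least $0$. Hence
$$u(w')\ge\lambda\,\bar w'\cdot x(w).\tag{8}$$
Finally, $\Lambda\ge\lambda$ whenever $w^\circ$ does not play $z_0$, because the agent's utility is non-negative. So $x_{z_0}(w^\circ)\ge1-40\epsilon$.

Fix a strategy that satisfies $\varphi$ with probability one, and let $h$ be the resulting random assignment. For $0\le t\le N$, let $\mathbb E_t$ denote expectation given $h_1,\dots,h_t$. Define a random vector $v^t$ as follows.

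- The filler and the memory tasks follow (V1) with $q=q^t:=\mathbb E_t[h]$.
- If $t<N$, then $v^t(z_{t+1})=1$. All other control tasks have value $0$.
- If $t=0$, then $v^0(y_0)=1/(2M)$. If $t\ge1$, then $v^t(y_{t,h_t})=1$. All other shortcuts have value $-3$.

The vector $q^t$ is an average of satisfying assignments. It has $q^t_t=h_t$, and it has $q^t_{t+1}=\frac12$ if variable $t+1$ is random. These facts give (V1)–(V3), so $v^t\in V$. Put $w^t:=v^t+4\cdot\mathbf 1$.

For $t<N$ and every task $z$, we have $w^t(z)\le\mathbb E_t[\bar w^{t+1}(z)]$. For the filler and the memory tasks, this holds with equality because $q^t$ is a martingale. For $z_{t+1}$, it holds because of the shortcut $y_{t+1,h_{t+1}}$. For the other control tasks, $v^t(z)=0\le v^{t+1}(z)$.

By (7) and (8), it follows that $u(w^t)\le\mathbb E_t[u(w^{t+1})]+\epsilon$. Since $w^N\le4$ on all tasks, (7) also gives $u(w^N)\le4\lambda+\epsilon$. Therefore
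$$u(w^0)\le4\lambda+(N+1)\epsilon.$$
On the other hand, (8) applied to the lottery of $w^\circ$ gives
$$u(w^0)\ge\lambda\Big(4+\frac1{2M}\Big)(1-40\epsilon)\ge4\lambda+\frac{\lambda}{2M}-5\epsilon.$$
Thus $\epsilon\ge1/(80(N+2)(N+6))$, which is at least $1/(4n^2)$ because $N\ge3$. ∎

**Proof of Theorem 5.2.** Let $\beta:=1/\lceil11/\epsilon\rceil$, $T:=3/\beta^2$ and $\xi:=\beta^2/(3n^2)$. Delete the outcomes that no action can produce.

*Part I: The test.* Partition the cube into cells of side $\beta^2$. Let $\widehat{\mathcal C}$ contain one point of $\mathcal C$, found by linear programming, from each closed cell that meets $\mathcal C$.

We describe a lottery by pairs $(x_j,z^j)_{j\le n}$, meaning that the contract $z^j/x_j$ is drawn with probability $x_j$. Let $G_0$ be the set of lotteries $\gamma$ for which all $x_j$ are positive, all entries are multiples of $\xi$, and $u(\gamma,c)\le3$ for every $c\in\widehat{\mathcal C}$. The last condition implies $F_{a,\omega}z^j_\omega\le4$ for all $a,j,\omega$, so these lotteries have descriptions of polynomial length.

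Let $G_{k+1}$ consist of those $\gamma\in G_k$ such that, for every $c\in\widehat{\mathcal C}$, some $\gamma'\in G_k$ satisfies
$$u(\ell\gamma',c)\ge u(\gamma,c)+\beta(\mathrm{OPT}(c)-\rho-3\beta).\tag{9}$$
We accept if $G_T$ is nonempty. A recursion of depth $T$ decides this in polynomial space.

*Part II: If $\mathcal R^\star(\mathcal M^R)\le\rho$, the test accepts.* Take a menu $\Gamma^\star$ with regret at most $\rho+\beta$, so that $u(\Gamma^\star,\cdot)\le2+\beta$ on $\mathcal C$. For each $c\in\widehat{\mathcal C}$, take the lottery that $c$ selects. Replace all the contracts under which $c$ plays the same action by their conditional mean. This leaves at most $n$ contracts and preserves both utilities of the response of $c$. By convexity, it raises the utility of no type.

Pad this lottery to $n$ pairs with zeros. Round all entries of the $z^j$, and all but the largest $x_j$, up to positive multiples of $\xi$. Then adjust the largest $x_j$ so that the probabilities sum to one. Call the result $\gamma^c$. We have
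$$u(\gamma,c)=\sum_j\max_a\{F_az^j-x_jc_a\},\qquad u(\ell\gamma,c)=\sum_j\max_a\{(1-\beta)F_az^j+x_j(\beta R_a-c_a)\},$$
so rounding changes each of these quantities by at most $3n\xi\le\beta^2$. Consequently, for all $c,c'\in\widehat{\mathcal C}$,
$$u(\gamma^{c'},c)\le u(\Gamma^\star,c)+\beta^2\le3,\qquad u(\ell\gamma^c,c)\ge u(\Gamma^\star,c)+\beta(\mathrm{OPT}(c)-\rho-2\beta).$$
Thus (9) holds with $\gamma=\gamma^{c'}$ and $\gamma'=\gamma^c$. By induction, every $G_k$ contains all the $\gamma^c$.

*Part III: If the test accepts, then $\mathcal R^\star(\mathcal M^R)<\rho+\epsilon$.* Let $\Gamma$ consist of all uniform mixtures of $\gamma_0\in G_0,\dots,\gamma_{T-1}\in G_{T-1}$. The agent optimizes each component separately. Hence $u(\Gamma,c)=\frac1T\sum_{k<T}u(G_k,c)$, and likewise for $\ell\Gamma$.

For $\hat c\in\widehat{\mathcal C}$, condition (9) gives
$$u(\ell G_k,\hat c)\ge u(G_{k+1},\hat c)+\beta(\mathrm{OPT}(\hat c)-\rho-3\beta).$$
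Summing over $k<T$, we obtain
$$S(\Gamma,\hat c)\ge\mathrm{OPT}(\hat c)-\rho-3\beta-\frac{u(G_0,\hat c)-u(G_T,\hat c)}{\beta T}\ge\mathrm{OPT}(\hat c)-\rho-4\beta.$$

Now take any $c\in\mathcal C$ and a point $\hat c\in\widehat{\mathcal C}$ within distance $\beta^2$ of it. Smoothed utilities at $c$ and $\hat c$ differ by at most $2\beta$. Applying Lemma 2.1 to an optimal contract for $c$ therefore gives $\mathrm{OPT}(\hat c)\ge\mathrm{OPT}(c)-3\beta$. Applying it to $\Gamma$ gives
$$U(\ell\Gamma,c)\ge S(\Gamma,\hat c)-3\beta\ge\mathrm{OPT}(c)-\rho-10\beta.$$
Hence $\mathcal R(\ell\Gamma)\le\rho+10\beta<\rho+\epsilon$. ∎
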